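\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{RQ}{Remark}[thm]
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tp}{\mathrm{Tr}_{+}}
\newcommand{\Tm}{\mathrm{Tr}_{-}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\title{\large\bf A conserved weight and uniform subelliptic estimates\\
for quadratic Kramers-Fokker-Planck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Said, Nier and Viola stated subelliptic estimates for Kramers-Fokker-Planck
operators, uniform over all potentials of degree at most two. A Gaussian shows
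that these estimates are false as stated when the positive part of the Hessian
dominates. We prove corrected estimates by a short multiplier argument, and we
show that they imply the original ones on every family of potentials where those
are true.
\end{abstract}

\noindent\textbf{MSC-2020:} 35Q84, 35H20, 35B45, 47A10

\tableofcontents

\section{Introduction and main results}

This article is about the Kramers-Fokker-Planck operator $K_V=X_V+O_p$ on
$L^2(\R^{2d}_{q,p})$, where
\[
X_V=p.\partial_q-\partial_qV(q).\partial_p\,,\qquad
O_p=\tfrac12(D_p^2+p^2)\,,\qquad D=-i\partial\,,
\]
and $V$ is a real polynomial of degree at most two. Up to a rigid motion and an
additive constant, such a potential has the form
\begin{equation}\label{V}
V(q)=\lambda_1q_1+\sum_{j=1}^d\frac{\nu_j}{2}q_j^2\,,\qquad
\lambda_1\ge0\,,\quad\lambda_1\nu_1=0\,.
\end{equation}
We take $D(K_V)=\{u\in L^2,\ K_Vu\in L^2\}$. Then $K_V-\frac d2$ is maximal
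accretive and $C_0^\infty(\R^{2d})$ is a core (\cite{HeNi}, Proposition~5.5).

For a fixed potential, subelliptic estimates for $K_V$ are known by several
methods. Commutator and multiplier arguments are found in
\cite{Bou}\cite{HePr}\cite{Vil2} for free transport, and in
\cite{HerNi}\cite{HeNi}\cite{Li1}\cite{Li2} with a potential. The related
smoothing properties of $e^{-tK_V}$ are obtained from a Lyapunov functional in
\cite{Her} and from a parametrix in \cite{ABL}.

When quadratic potentials serve as local models for other ones, as in \cite{Ben},
one needs to know how the constants depend on $\lambda_1$ and on the $\nu_j$.
This is the subject of the paper \cite{BNV} by Ben Said, Nier and Viola, and we
know of no later treatment of their uniform estimates. Their method is to
compute complex Hamilton flows with biquaternions, to deduce bounds for three
one-dimensional semigroups from exact norm formulas and the Bargmann transform,
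and to come back to $K_V$ by interpolation theory.

\medskip
\textbf{Notations:} Norms and scalar products are those of $L^2$, and
$\langle x\rangle=\sqrt{1+|x|^2}$. Unless otherwise stated, $c$ and $C$ are
positive constants depending only on $d$. As in \cite{BNV} we set
\begin{gather*}
\Tp=\sum_{\nu_j>0}\nu_j\,,\qquad \Tm=\sum_{\nu_j<0}|\nu_j|\,,\\
A=\max\big\{(1+\Tp)^{2/3},\,1+\Tm\big\}\,,\qquad
B=\max\Big\{\lambda_1^{4/3},\,\frac{1+\Tm}{\log^2(2+\Tm)}\Big\}\ge1\,.
\end{gather*}
The quantity to be estimated is
\[
\cQ(u)=\|O_pu\|^2+\|X_Vu\|^2+\|\langle\partial_qV\rangle^{2/3}u\|^2
+\|\langle D_q\rangle^{2/3}u\|^2\,.
\]

Theorems~1.1 and~1.2 of \cite{BNV} assert\footnote{All references to \cite{BNV}
are to the arXiv version. We have restored the square on the last term of $\cQ$,
which is missing there and is required by homogeneity.} that, with $c$
independent of $V$ and for all $u\in D(K_V)$,
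\begin{align}
\|K_Vu\|^2+A\|u\|^2&\ge c\,\cQ(u)\,,\label{old1}\\
\Big(1+\frac AB\Big)\|K_Vu\|^2&\ge c\,\cQ(u)
\qquad\text{if }\Tm+\lambda_1\neq0\,.\label{old2}
\end{align}
\emph{In this generality both statements are false, so we cannot prove them as
printed.} Indeed, let $d=1$, $V=\nu q^2/2$ with $\nu>0$, and consider for
$\rho\ge1$ the unit vector
\[
g_{\nu,\rho}(q,p)=\nu^{1/4}(\pi\rho)^{-1/2}\,e^{-(p^2+\nu q^2)/(2\rho)}\,.
\]
It satisfies $X_Vg_{\nu,\rho}=0$,
$O_pg_{\nu,\rho}=\frac12\big(\rho^{-1}+(1-\rho^{-2})p^2\big)g_{\nu,\rho}$ and
$\|p^2g_{\nu,\rho}\|=\frac{\sqrt3}{2}\rho$. Hence
\begin{equation}\label{gauss}
\|K_Vg_{\nu,\rho}\|\le\rho\,,\qquad\text{while}\qquad
\big\||\partial_qV|^{2/3}g_{\nu,\rho}\big\|^2
=\frac{\Gamma(7/6)}{\sqrt\pi}\,(\nu\rho)^{2/3}\,.
\end{equation}
With $\rho=\nu^{1/3}$ and $\nu\to+\infty$, the left-hand side of \eqref{old1} is
$\mathcal O(\nu^{2/3})$, and the right-hand side is at least of order
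$\nu^{8/9}$. For \eqref{old2}, see Remark~\ref{rq}. The error is in Section~3.2
of \cite{BNV}, which uses the inequality $\sh(t/2)^{-2}\le e^{-t}$ for all
$t\ge4/\sqrt{4\nu-1}$. At the endpoint, its left-hand side is of order $\nu$.

The next two theorems replace \eqref{old1} and \eqref{old2}.

\begin{thm}\label{thm1}
There is a constant $C$, independent of $V$ and of $d$, such that every
$u\in D(K_V)$ with $\|u\|=1$ satisfies
\begin{equation}\label{new1}
\cQ(u)\le C\Big(\|K_Vu\|^2+\Tm+\big(\Tp\|K_Vu\|\big)^{2/3}\Big)\,.
\end{equation}
In particular \eqref{old1} holds for all $V$ once $A$ is replaced by $\Tp+\Tm$.
\end{thm}

\begin{thm}\label{thm2}
For every $V$ as in \eqref{V} and every $u\in D(K_V)$,
\[
\cQ(u)\le C\Big(1+\frac{\Tm}{B}+\Big(\frac{\Tp}{B}\Big)^{2/3}\Big)\|K_Vu\|^2\,.
\]
\end{thm}

They contain every true case of the original statements.

\begin{thm}\label{thm3}
Let $\mathcal F$ be any family of potentials \eqref{V} in a fixed dimension.
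\begin{itemize}
\item[a)] Estimate \eqref{old1} holds with a single $c>0$ for all $V\in\mathcal F$
if and only if the ratio $\Tp/(1+\Tm+\lambda_1^{4/3})$ is bounded on $\mathcal F$.
\item[b)] The inequality in \eqref{old2} holds with a single $c>0$ for all
$V\in\mathcal F$ if and only if the ratio $(\Tp/B)^{2/3}/(1+A/B)$ is bounded on
$\mathcal F$.
\end{itemize}
\end{thm}

\begin{RQ}\label{rq}
For $V=\sqrt\nu\,q_1+\nu q_2^2/2$ and $\nu\to+\infty$ one has $A/B\to1$ and
$\Tp/B=\nu^{1/3}$, so \eqref{old2} fails on this family. Note also that the last
term of \eqref{new1} is sharp: by \eqref{gauss}, both sides of \eqref{new1} are
of order $(\nu\rho)^{2/3}$ when $u=g_{\nu,\rho}$ and $1\le\rho\le\sqrt\nu$.
\end{RQ}

Theorem~\ref{thm2} follows from Theorem~\ref{thm1} and a resolvent estimate of
\cite{BNV}, which is not affected by the error and for which we give a direct
proof.

\begin{prop}\label{prop}
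One has $\|K_Vu\|^2\ge cB\|u\|^2$ for all $u\in D(K_V)$.
\end{prop}

To prove Theorem~\ref{thm1} we test $X_Vu$ against $\Lambda^{-1}[O_p,X_V]u$,
where $\Lambda$ is a weight of order $2/3$. Multipliers of this shape are
classical. The closest argument is that of W.-X.~Li \cite{Li1}, who uses
$\langle\partial_qV\rangle^{-2/3}\partial_qV.p$ for the weighted estimate and
then a partition of unity for the regularity in $q$. The double commutator, and
the special role of $\Tp$ in it, are discussed in \cite{Li2}. Our simplification
is to take for $\Lambda$ a function of an operator $H$ which commutes with both
$X_V$ and $O_p$. The weight then produces no commutator error, and the four
terms of $\cQ$ are bounded together, in any dimension and for any signature of
the Hessian. For $d=1$ and $\nu_1\ne0$ the operator $H$ already appears in
Section~3 of \cite{BNV}, where it reduces $4\times4$ matrices to $2\times2$
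blocks. Weights commuting with the transport part also occur in \cite{Vil1}.

For Proposition~\ref{prop} the multiplier is a bounded function of $(q,p)$. It
is built from the logarithmic escape function which is standard in the study of
hyperbolic trapping, see for instance \cite{WuZw}.

We neither use nor reprove the semigroup bounds of \cite{BNV}. Apart from the
description of $D(K_V)$ above, we quote only the L\"owner-Heinz inequality
\cite{Kat}: if two self-adjoint operators satisfy $0\le S_1\le S_2$ in the sense
of forms, then $S_1^\alpha\le S_2^\alpha$ for $0\le\alpha\le1$.

\section{Subelliptic estimates for a general quadratic potential}

From now on we write $K,X,O$ for $K_V,X_V,O_p$. Since $X$ is antisymmetric, a
symmetric operator $S$ satisfies, on test functions,
\begin{equation}\label{comm}
2\re\langle Xu,Su\rangle=\langle[S,X]u,u\rangle\,.
\end{equation}
For the same reason, a Schwartz function with $\|u\|=1$ satisfies
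\begin{equation}\label{energy}
\tfrac12\le\tfrac12\big(\|\partial_pu\|^2+\|pu\|^2\big)
=\langle Ou,u\rangle=\re\langle Ku,u\rangle\le\|Ku\|\,.
\end{equation}

\subsection{The conserved operator}

Introduce the symmetric operators
\begin{gather*}
W=\tfrac12\big(D_q^2+|\partial_qV|^2\big)\,,\qquad
T=\tfrac12\sum_{j=1}^d\nu_j(D_{p_j}^2+p_j^2)\,,\qquad H=W+T\,,\\
Y=p.\partial_qV+D_p.D_q\,.
\end{gather*}
The relations
\[
[p_j,X]=\partial_{q_j}V\,,\quad[D_{p_j},X]=D_{q_j}\,,\quad
[\partial_{q_j}V,X]=-\nu_jp_j\,,\quad[D_{q_j},X]=-\nu_jD_{p_j}
\]
and the Leibniz rule give
\begin{equation}\label{alg}
[O,X]=Y\,,\qquad[Y,X]=2(W-T)\,,\qquad[H,X]=0\,.
\end{equation}
The Cauchy-Schwarz inequality in $\R^d$, applied to $p.\partial_qV$ and to the
symbol of $D_p.D_q$, gives for every Schwartz function $v$
\begin{equation}\label{Y}
\|Yv\|^2\le2\big\langle(p^2|\partial_qV|^2+D_p^2D_q^2)v,v\big\rangle
\le8\langle OWv,v\rangle\,.
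\end{equation}
The last step adds the nonnegative operators $p^2D_q^2$ and
$D_p^2|\partial_qV|^2$.

Let $q'$ collect the variables $q_j$ with $\nu_j=0$, and let $h_n$ be the Hermite
functions. We work on the space $\cD$ spanned by the products
\[
f(q')\prod_{\nu_j\neq0}h_{m_j}\big(|\nu_j|^{1/2}q_j\big)\prod_{j=1}^dh_{n_j}(p_j)\,,
\qquad f\in\mathcal S\,.
\]
It is stable under all the operators above. It is dense in $\mathcal S(\R^{2d})$,
so it is a core for $K$. After the Fourier transform $q'\to\xi'$, the operators
$O,W,T,H$ are multiplications by real polynomials in $(\xi',m,n)$. Inequalities
between functions of these four operators can therefore be checked as
inequalities between numbers. For instance
\begin{equation}\label{T}
-\Tm\,O\le T\le\Tp\,O\,.
\end{equation}

Given $s\ge1$, our weight is
\[
\Lambda=(s^6+H^2)^{1/6}\,,\qquad\text{so that}\qquad
\Lambda\ge s\quad\text{and}\quad|H|\le\Lambda^3\le s^3+|H|\,.
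\]
The operators $\Lambda^{\pm1}$ preserve $\cD$ and commute with $O$, $W$ and $T$.
The operator $X$ acts at fixed $\xi'$, and there it preserves each eigenspace of
$H$ by \eqref{alg}. Thus, on $\cD$, the operators $\Lambda^{\pm1}$ also commute
with $X$ and with $Y=[O,X]$.

\subsection{Estimates with and without remainder}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The functional $\cQ:L^2\to[0,+\infty]$ is a sum of closed forms, hence lower
semicontinuous, so we may assume $u\in\cD$. Set
\[
k=\|Ku\|\,,\qquad s^2=1+32\,\Tm+(k\,\Tp)^{2/3}\,,\qquad M=\Lambda^{-1}Y\,,
\]
and $N^2=\|Xu\|^2+\|Ou\|^2+\|\Lambda u\|^2$. From \eqref{T} and
$32\,\Tm\le\Lambda^2$ we get
\begin{align}
\Lambda^3&\le s^3+W+|T|\le s^3+2\,\Tp\,O+(W-T)\,,\label{up}\\
W&=H-T\le\Lambda^3+\tfrac1{32}\Lambda^2O\,.\label{down}
\end{align}

Divide \eqref{up} by $\Lambda\ge s$, and note that
$\Tp\langle Ou,u\rangle\le k\,\Tp\le s^3$ by \eqref{energy}. Then \eqref{alg} and
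\eqref{comm} with $S=M$ give
\[
\|\Lambda u\|^2\le3s^2+\langle\Lambda^{-1}(W-T)u,u\rangle
=3s^2+\re\langle Xu,Mu\rangle\,.
\]
Expanding $k^2=\|Xu+Ou\|^2$ and using \eqref{comm} with $S=O$ gives
\[
\|Xu\|^2+\|Ou\|^2=k^2-\langle Yu,u\rangle=k^2-\langle Mu,\Lambda u\rangle\,.
\]
We add these two lines:
\begin{equation}\label{N}
N^2\le k^2+3s^2+\big(\|Xu\|+\|\Lambda u\|\big)\|Mu\|
\le k^2+3s^2+\tfrac12N^2+\|Mu\|^2\,.
\end{equation}

Since $\Lambda$ commutes with $X$ and $O$, we have
$\langle Ou,\Lambda u\rangle=\re\langle Ku,\Lambda u\rangle\le kN$. Hence
\eqref{Y} with $v=\Lambda^{-1}u$, followed by \eqref{down}, yields
\[
\|Mu\|^2\le8\langle Ou,\Lambda u\rangle+\tfrac14\|Ou\|^2
\le8kN+\tfrac14N^2\le128k^2+\tfrac38N^2\,.
\]
Inserting this in \eqref{N} gives $N^2\le1032k^2+24s^2$.

Finally, \eqref{down} and $\Lambda\ge1$ imply $1+2W\le3(\Lambda+O)^3$. Both
$\langle\partial_qV\rangle^2$ and $\langle D_q\rangle^2$ are at most $1+2W$, so
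the L\"owner-Heinz inequality with $\alpha=2/3$ gives
\[
\cQ(u)\le N^2+2\|(1+2W)^{1/3}u\|^2
\le N^2+2\cdot3^{2/3}\|(\Lambda+O)u\|^2\le11N^2\,.
\]
As $1\le4k^2$, this proves \eqref{new1}. The last assertion of the theorem
follows from $(k\,\Tp)^{2/3}\le k^2+\Tp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $\|u\|=1$ and $k=\|Ku\|$, the right-hand side of \eqref{new1} equals
$Ck^2\big(1+\Tm/k^2+(\Tp/k^2)^{2/3}\big)$. It remains to use $k^2\ge cB$, which
is Proposition~\ref{prop} and is proved in the next section.
\end{proof}

\section{Resolvent estimate by an escape function}

Fix $u\in C_0^\infty(\R^{2d})$ with $\|u\|=1$, and set
\[
k=\|Ku\|\ge\tfrac12\,,\qquad R=5\sqrt{2k}\,,\qquad
G_j=\{(q,p),\ R^{-1}\le|p_j|\le R\}\,.
\]

\begin{lem}\label{escape}
Let $\theta\in C^\infty(\R^{2d};\R)$ satisfy $X\theta\ge0$ and
$|\partial_p\theta|\le R$ everywhere. Assume that $X\theta\ge\gamma>0$ and
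$|\theta|\le L$ on some $G_j$, with $L\ge1$. Then $\gamma\le72\,kL$.
\end{lem}

\begin{proof}
We first check that $\int_{G_j}|u|^2\ge\frac12$. By \eqref{energy}, the set
$\{|p_j|>R\}$ carries a mass at most $2k/R^2=1/25$. The marginal density $f(p_j)$
of $|u|^2$ satisfies
$\sup f\le\frac12\int|f'|\le\|\partial_{p_j}u\|\le\sqrt{2k}$, so the set
$\{|p_j|<R^{-1}\}$ carries a mass at most $2/5$.

Now let $m=\arctan(\theta/L)$. Then $|m|\le2$, $|\partial_pm|\le R$ and $Xm\ge0$
everywhere, and $Xm\ge\gamma/(2L)$ on $G_j$. By \eqref{comm} with $S=m$, an
integration by parts and \eqref{energy},
\begin{align*}
\frac{\gamma}{4L}&\le\int(Xm)|u|^2=2\re\langle Ou-Ku,mu\rangle\\
&=\int m\big(|\partial_pu|^2+|pu|^2\big)+\re\int\bar u\,\partial_pm.\partial_pu
-2\re\langle Ku,mu\rangle\\
&\le4k+R\sqrt{2k}+4k=18k\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By density it suffices to show $k^2\ge cB$ for $u$ as above.

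$\bullet$ If $\lambda_1>0$, take $\theta=-p_1$, for which $X\theta=\lambda_1$.
The lemma with $j=1$ and $L=R$ gives $\lambda_1\le Ck^{3/2}$, that is
$k^2\ge c\lambda_1^{4/3}$.

$\bullet$ If $\nu_j=-\omega^2$ with $\omega>0$, the functions
$z_\pm=R(p_j\pm\omega q_j)$ satisfy $Xz_\pm=\pm\omega z_\pm$. Take
\[
\theta=\log\frac{\langle z_+\rangle}{\langle z_-\rangle}\,,\qquad\text{so that}\qquad
X\theta=\omega\Big(\frac{z_+^2}{1+z_+^2}+\frac{z_-^2}{1+z_-^2}\Big)\,,\qquad
|\partial_p\theta|\le R\,.
\]
On $G_j$ we have $2\le|z_++z_-|\le2R^2$. The lower bound gives
$\max|z_\pm|\ge1$, hence $X\theta\ge\omega/2$. The upper bound gives
$|\langle z_+\rangle-\langle z_-\rangle|\le2R^2$, hence
$|\theta|\le\log(1+2R^2)$. The lemma yields $\omega\le144\,k\log(1+100k)$.

Summing over the negative eigenvalues, if there are any, and using
$k\ge\frac12$, we find
\[
\sqrt{1+\Tm}\le Ck\log(1+100k)\,.
\]
Either $k\ge\sqrt{1+\Tm}$, or $\log(1+100k)\le C\log(2+\Tm)$. In both cases
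$k^2\ge c(1+\Tm)/\log^2(2+\Tm)$.
\end{proof}

\section{Optimality and range of validity of the original estimates}

Theorems~\ref{thm1} and~\ref{thm2} are now proved. The necessary conditions in
Theorem~\ref{thm3} come from the following test functions.

\begin{lem}\label{test}
For every $V$ and every $\rho\ge\sqrt B$ there is $u\in\mathcal S(\R^{2d})$ such
that
\[
\|u\|=1\,,\qquad\|Ku\|\le C\rho\,,\qquad\cQ(u)\ge c\,(\rho\,\Tp)^{2/3}\,.
\]
\end{lem}

\begin{proof}
Write $K=\sum_jK_j$, where $K_j=X_j+O_j$ acts on $(q_j,p_j)$. We take
$u=\prod_ju_j(q_j,p_j)$ with $\|u_j\|=1$, so that $\|Ku\|\le\sum_j\|K_ju_j\|$.
Fix a nonzero $\chi\in C_0^\infty(]1,2[)$, and recall that $\rho\ge1$.

$\bullet$ If $\nu_j>0$, let $u_j=g_{\nu_j,\rho}$. Then $\|K_ju_j\|\le\rho$ by
\eqref{gauss}. Applied to the largest eigenvalue, which is at least $\Tp/d$,
\eqref{gauss} also gives the lower bound on $\cQ(u)$.

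$\bullet$ If $\nu_j=0$, let $u_j$ be proportional to
$\chi(q_j)\chi(p_j/\sqrt\rho)$. Then
$\|K_ju_j\|\le C(\rho+\lambda_1\rho^{-1/2})\le C\rho$, because
$\lambda_1\le B^{3/4}\le\rho^{3/2}$.

$\bullet$ If $\nu_j=-\omega^2$ with $\omega>0$, use the coordinates
$\omega q_j=r\ch\tau$, $p_j=r\sh\tau$ in the sector $\omega q_j>|p_j|$. There
\[
X_j=\omega\partial_\tau\,,\qquad
\partial_{p_j}=-\sh\tau\,\partial_r+\frac{\ch\tau}{r}\,\partial_\tau\,,\qquad
dq_j\,dp_j=\frac r\omega\,dr\,d\tau\,.
\]
Let $u_j$ be proportional to $\chi(r)\chi(\tau/\ell)$, with
$\ell=\frac1{16}\log(2+\omega^2)$. Then $\|X_ju_j\|\le C\omega/\ell$. Since
$1<r<2$ and $0<\tau<2\ell$ on the support, and $\ell$ is bounded from below, we
also have $\|O_ju_j\|\le Ce^{4\ell}=C(2+\omega^2)^{1/4}$. The function
$\beta(t)=\sqrt{1+t}/\log(2+t)$ is positive and continuous on $[0,+\infty[$, and
it increases for large $t$. Therefore
$\|K_ju_j\|\le C\beta(\omega^2)\le C\beta(\Tm)\le C\rho$.
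\end{proof}

\begin{RQ}
The lemma with $\rho=\sqrt B$ and Proposition~\ref{prop} show that
$\|K_V^{-1}\|$ is exactly of order $B^{-1/2}$. For $V=-\nu q^2/2$ with
$\nu\gg1$, Section~4 of \cite{BNV} places this norm between the orders
$\sqrt{\log\nu}/\sqrt\nu$ and $\log\nu/\sqrt\nu$, so the second is the true one.
The idea of spreading a test function along the flow over a logarithmic length
comes from that section. The gain here is due to the smooth cutoff in $\tau$.
\end{RQ}

\begin{proof}[Proof of Theorem~\ref{thm3}]
In this proof the constants may depend on $\mathcal F$.

a) Put $E=1+\Tm+\lambda_1^{4/3}$, so that $E\le A+B\le CE+\Tp^{2/3}$. If
$\Tp\le CE$, then Theorem~\ref{thm1} and Proposition~\ref{prop} give
\[
\cQ(u)\le C\big(\|Ku\|^2+(A+B)\|u\|^2\big)\le C\big(\|Ku\|^2+A\|u\|^2\big)\,.
\]
Conversely, apply \eqref{old1} to the function of Lemma~\ref{test} with
$\rho^2=A+B$. We get $(\rho\,\Tp)^{2/3}\le C\rho^2$, that is
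$\Tp\le C\rho^2\le C(E+\Tp^{2/3})$. Since $E\ge1$, this implies $\Tp\le CE$.

b) If $(\Tp/B)^{2/3}\le C(1+A/B)$, then \eqref{old2} follows from
Theorem~\ref{thm2} and $\Tm\le A$. Conversely, apply \eqref{old2} to the function
of Lemma~\ref{test} with $\rho^2=B$. We get $B^{1/3}\Tp^{2/3}\le C(1+A/B)B$,
which is the stated condition.
\end{proof}

\end{document}
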